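\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}[1]{\mathrm{Diff}_{#1}}
\newcommand{\MA}{\textsc{Max-Atoms}}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\Csp}{CSP}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}
\title{Discrete Temporal Constraint Satisfaction Problems:\\ Infinite Signatures and Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodirsky, Martin, and Mottet classified the constraint satisfaction problems (CSPs) of finite languages definable over $(\Z;<)$. We extend the classification to infinite languages with constants written in binary. For bounded arity, every such CSP is NP-complete or reduces to mean payoff games, and for finite extensions of the difference constraints we obtain an exact trichotomy. We then show that the dichotomy does not extend to Presburger arithmetic unless $\mathrm P=\mathrm{NP}$: \emph{every} problem in NP is polynomial-time Turing equivalent to the CSP of a finite language definable over $(\Z;+,1)$. The same holds over $(\Q;+,1)$ and $(\R;+,1)$.
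\end{abstract}

\tableofcontents

\section{Introduction}
\begin{flushright}
\emph{``Die Zahlen sind freie Sch\"opfungen des menschlichen Geistes.''}\footnote{\emph{``Numbers are free creations of the human mind.''} From the preface of \emph{Was sind und was sollen die Zahlen?}, 1888.} Richard Dedekind
\end{flushright}
In a \emph{constraint satisfaction problem} one has to decide whether a conjunction of constraints, drawn from a fixed set of relations, has a solution. This set is the \emph{constraint language}. Every finite language over a finite domain gives a problem that is in P or NP-complete, as Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk} have shown. Bodirsky and K\'ara~\cite{BK} proved the same for languages definable over $(\Q;<)$.

Jonsson and L\"o\"ow~\cite{JL} initiated the study of languages definable in \emph{Presburger arithmetic} $(\Z;+,<)$. A central result in this programme is due to Bodirsky, Martin, and Mottet~\cite{BMM}, building on~\cite{BDMMP}. Together with the theorems above, it gives a dichotomy for \emph{discrete temporal CSPs}, whose languages are finite and definable over $(\Z;<)$. Pieper~\cite{Pieper} recently corrected and simplified the proof, and carried the method over to the triangular lattice and to regular trees. Dichotomies are also known for languages that \emph{contain} the graph of addition and are definable over $(\Z;+,1)$~\cite{BMMM} or semilinear over $\Q$ or $\R$~\cite{JT}.

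We take up two questions from the last section of~\cite{BMM}. The first asks what happens for infinite languages, when each constraint comes with a defining formula whose constants are written in binary. This setting contains the \MA{} problem, which is equivalent to solving mean payoff games. We prove that, for bounded arity, \MA{} is the only obstacle to a dichotomy. Pieper~\cite{Pieper} already notes that his reduction to languages with successor applies to infinite signatures, so the structural part of our proof overlaps with his work. Our contribution here is the complexity classification for succinctly given constraints.

The second question is whether the classification can be extended to $(\Z;+,1)$, and eventually to Presburger arithmetic. We answer it negatively: the CSPs of finite languages definable over $(\Z;+,1)$ represent every polynomial-time Turing degree in NP. Bodirsky and Grohe~\cite{BG} showed that unrestricted infinite-domain CSPs have no dichotomy. With addition \emph{and multiplication} one can obtain this over the integers~\cite{HDR}, and a recent construction gives undecidable CSPs of stable $\omega$-categorical structures~\cite{BBHS}. To our knowledge no such result was known for linear arithmetic. Our relations are Boolean combinations of linear equations, so the result also rules out a dichotomy for semilinear CSPs.

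Sections~\ref{sect:prelims} and~\ref{sect:finite} contain the definitions and the theorems that we quote, and Section~\ref{sect:results} states our results. The classification is proved in Sections~\ref{sect:limit}--\ref{sect:classification}. Section~\ref{sect:addition}, which can be read independently, treats addition. Section~\ref{sect:discussion} lists what remains open.

\section{Discrete Temporal CSPs with Arbitrary Signatures}\label{sect:prelims}
A \emph{reduct} of a structure is a relational structure on the same domain whose relations are first-order definable in it. We allow countably infinite signatures. A \emph{finite part} of $\Gamma$ is obtained by keeping finitely many of its relations. A formula is \emph{primitive positive (pp)} if it is an existentially quantified conjunction of atomic formulas, and $\Csp(\Gamma)$ asks whether a given pp-sentence holds in $\Gamma$. We write $\Gamma\approx\Delta$ if $\Gamma$ and $\Delta$ satisfy the same pp-sentences, and $\Gamma[B]$ for the substructure induced on $B$.

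By quantifier elimination, a relation definable in $(\Z;<)$ has a disjunctive normal form (DNF) in \emph{atoms} $x\le y+c$ with $c\in\Z$; negations are not needed. Such relations are invariant under translations. The binary ones have the form $\Diff S=\{(x,y):y-x\in S\}$, where $S$ is finite or contains a ray. We put $\suc=\Diff{\{1\}}$.

\begin{definition}
For a reduct $\Gamma$ of $(\Z;<)$, we fix a defining DNF for every relation. In an instance of $\Csp(\Gamma)$ each relation symbol is represented by its DNF. Constants are written in binary unless stated otherwise, and algorithms may assume that the formulas in the input belong to $\Gamma$.
\end{definition}

If the arity is bounded, one may equally use arbitrary quantifier-free formulas, as proposed in~\cite{BMM}. Indeed, the constants of a formula cut the range of each difference $x_i-x_j$ into linearly many intervals, and listing the satisfying choices of intervals gives a DNF in polynomial time.

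A \emph{zone} is a non-empty set $Z$ defined by a conjunction of atoms. Put
\[c^Z_{ij}=\sup\{x_i-x_j:x\in Z\}\in\Z\cup\{\infty\}.\]
A shortest-path computation decides whether a conjunction of atoms is satisfiable, and if so yields a solution and these numbers. The inequalities $x_i\le x_j+c^Z_{ij}$ define $Z$, and those with $i,j\in I$ define its projection onto $I$. Since we can guess one disjunct per constraint, $\Csp(\Gamma)$ is always in NP.

\begin{example}
\MA{} is the CSP of the relations $x\le\max(y,z)+c$ for $c\in\Z$. It lies in $\mathrm{NP}\cap\mathrm{coNP}$, is in P when the constants are written in unary, and is polynomial-time equivalent to solving mean payoff games~\cite{BNR,MSS}.
\end{example}

We need two structures derived from $\Gamma$. For $k\ge1$, let $\Gamma/k$ have the relations $\{t:kt\in R^\Gamma\}$. It is isomorphic to $\Gamma[k\Z]$, and its formulas arise by replacing each constant $c$ with $\lfloor c/k\rfloor$.

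Next, call a tuple \emph{$q$-spread} if any two of its entries are equal or differ by more than $q$. If $q$ bounds the absolute values of the constants in the formula for $R$, then membership of a $q$-spread tuple in $R^\Gamma$ depends only on its order type. The order types that belong to $R^\Gamma$ in this sense define a relation on $\Q$. These relations form a reduct $\Gamma^\infty$ of $(\Q;<)$.

\section{The Finite-Signature Classification}\label{sect:finite}
For $d\ge1$, the \emph{modular max} $\max_d(x,y)$ equals $\max(x,y)$ if $x\equiv y\pmod d$, and equals $x$ otherwise. The \emph{modular min} is its mirror image under $x\mapsto-x$. An operation \emph{preserves} a relation if the relation is closed under applying it coordinatewise. A relation is \emph{Horn} if it is defined by a conjunction of clauses, each consisting of negated equations $x\ne y+c$ and at most one equation $x=y+c$. A structure is Horn if all its relations are.

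\begin{theorem}[\cite{BMM}; see also~\cite{Pieper}]\label{thm:BMM}
Let $\Gamma$ be a reduct of $(\Z;<)$ with finite signature. Then $\Csp(\Gamma)$ is NP-complete, or $\Gamma\approx\Delta$ where $\Delta$ is
\begin{itemize}
\item[(a)] a finite structure, or
\item[(b)] a reduct of $(\Q;<)$, or
\item[(c)] a reduct of $(\Z;<)$ that pp-defines $\suc$, and that is Horn or preserved by a modular max or modular min.
\end{itemize}
Moreover, if $\Gamma$ pp-defines $\suc$ and $<$ and is preserved by neither $\max$ nor $\min$, then $\Csp(\Gamma)$ is NP-complete.
\end{theorem}

This is the form in which the main theorem of~\cite{BMM} is proved there. The original argument uses an incorrect lemma on the pp-definability of $<$, and this gap is closed in~\cite{Pieper}. We do not use that lemma.

\begin{theorem}[\cite{Bul,Zhuk,BK}]\label{thm:classical}
If $\Delta$ has finite signature and is finite or a reduct of $(\Q;<)$, then $\Csp(\Delta)$ is in P or NP-complete.
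\end{theorem}

\section{Statement of Results}\label{sect:results}
\begin{theorem}\label{thm:main}
For every reduct $\Gamma$ of $(\Z;<)$, with finite or infinite signature, at least one of the following holds.
\begin{enumerate}
\item $\Gamma\approx\Gamma[B]$ for a finite set $B\subset\Z$.
\item $\Gamma\approx\Gamma^\infty$.
\item $\Gamma\approx\Gamma/k$ for some $k$ such that $\Gamma/k$ is Horn. Then $\Csp(\Gamma)$ is in P.
\item $\Gamma\approx\Gamma/k$ for some $k$ such that $\Gamma/k$ is preserved by a modular max or modular min. Then $\Csp(\Gamma)$ reduces in polynomial time to \MA, and is in P if constants are written in unary.
\item $\Csp(\Gamma)$ is NP-complete, and so is the CSP of some finite part of $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\Gamma$ be a reduct of $(\Z;<)$ of bounded arity. With unary constants, $\Csp(\Gamma)$ is in P or NP-complete. With binary constants, it is NP-complete or reduces in polynomial time to \MA. If $\mathrm{NP}\ne\mathrm{coNP}$, then the P/NP-complete dichotomy holds for all such $\Gamma$ with binary constants if and only if \MA{} is in P.
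\end{corollary}

Quasipolynomial algorithms for mean payoff games have recently been announced~\cite{OAI,SF}. They would apply to every problem in Corollary~\ref{cor:main} that is not NP-complete; our proofs do not use them. When the only succinct constraints are difference constraints, we can say exactly where \MA{} occurs.

\begin{theorem}\label{thm:tri}
Let $\Gamma$ consist of finitely many relations definable in $(\Z;<)$ and of all relations $x\le y+c$ with $c\in\Z$.
\begin{enumerate}
\item If $\Gamma$ is preserved by neither $\max$ nor $\min$, then $\Csp(\Gamma)$ is NP-complete.
\item If $\Gamma$ is preserved by $\max$ and pp-defines $x\le\max(y,z)$, or is preserved by $\min$ and pp-defines $x\ge\min(y,z)$, then $\Csp(\Gamma)$ is polynomial-time equivalent to \MA.
\item In all other cases $\Csp(\Gamma)$ is in P.
\end{enumerate}
\end{theorem}

For instance, the criterion in Section~\ref{sect:uniform} shows that adding the relation $x\le\max(y,z)\wedge|y-z|\le1$ to the difference constraints gives a problem in P. Adding $x\le\max(y,\min(y+1,z))$ instead gives one that is equivalent to \MA.

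Our last theorem shows that the picture changes completely in the presence of addition.

\begin{theorem}\label{thm:rich}
For every $L\in\mathrm{NP}$ there is a reduct $\Gamma$ of $(\Z;+,1)$ with finite signature such that
\begin{enumerate}
\item $L$ has a polynomial-time many-one reduction to $\Csp(\Gamma)$;
\item there is a polynomial-time algorithm which, given an instance of $\Csp(\Gamma)$, either correctly rejects it or outputs a list of words that all lie in $L$ if and only if the instance is satisfiable.
\end{enumerate}
The relations of $\Gamma$ are Boolean combinations of linear equations with integer coefficients. Over $\Q$ and over $\R$, the same formulas define structures with the same CSP.
\end{theorem}

Instances of a CSP can be conjoined by disjoint union. Hence the list in item~2 can be replaced by a single word only if conjunctions of instances of $L$ already many-one reduce to $L$.

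\begin{corollary}\label{cor:ladner}
Suppose that $\mathrm P\neq\mathrm{NP}$. Each of $(\Z;+,1)$, $(\Z;+,<)$, $(\Q;+,1)$, and $(\R;+,1)$ has a finite-signature reduct whose CSP is in NP but neither in P nor NP-hard. Moreover, for each of these structures it is undecidable whether a given finite list of formulas defines a reduct with CSP in P.
\end{corollary}

\section{Passing to Infinite Signatures}\label{sect:limit}
We shall apply Theorem~\ref{thm:BMM} to larger and larger finite parts of $\Gamma$. The three lemmas of this section ensure that the resulting structures $\Delta$ fit together.

\subsection{Finite-range endomorphisms}
\begin{lemma}\label{lem:finite}
Let $\Gamma_1,\Gamma_2,\dots$ be an increasing sequence of finite parts that exhausts a reduct $\Gamma$ of $(\Z;<)$. If each $\Gamma_i$ has the CSP of a finite structure, then $\Gamma$ has an endomorphism with finite range.
\end{lemma}
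\begin{proof}
By compactness, $\Gamma_i$ is homomorphically equivalent to a finite structure, so it has an endomorphism $r_i$ with finite range $B_i$. Choose $|B_i|$ minimal. Then all endomorphisms of $\Gamma_i[B_i]$ are automorphisms, and after taking a power we may assume that $r_i$ fixes $B_i$ pointwise. The maps $x\mapsto r_i(x+c)$ show that the automorphism group of $\Gamma_i[B_i]$ is transitive.

Let $\mathcal S$ be the family of finite sets $S$ such that $\Diff S$ is pp-definable in $\Gamma$. For distinct $a,b\in B_i$, consider the pairs $(h(a),h(b))$, where $h\colon\Gamma_i[B_i]\to\Gamma_i$ is a homomorphism. They form a pp-definable relation $\Diff S$ with $b-a\in S$, and $r_i$ separates the two entries of each such pair. If $S$ contained a ray, $r_i$ would therefore have infinite range. Hence $S\in\mathcal S$.

If $\bigcup\mathcal S\subseteq\{0\}$, then every $B_i$ is a singleton and the constant maps are endomorphisms of $\Gamma$. Otherwise let $g\ge1$ generate the subgroup generated by $\bigcup\mathcal S$. Write $g$ as a signed sum of finitely many elements of members of $\mathcal S$. The corresponding relations $\Diff S$ are pp-definable in some $\Gamma_{i_0}$. So there is an integer $\lambda\geq 1$ such that
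\begin{equation}\label{eq:lip}
|e(x+g)-e(x)|\le\lambda\qquad\text{for all $x$, all $i\ge i_0$, and all endomorphisms $e$ of $\Gamma_i$.}
\end{equation}

Fix $i\ge i_0$ and write $B_i=\{x_0<\dots<x_n\}$. All differences in $B_i$ are divisible by $g$, so after a translation $B_i\subset g\Z$. Then $B_i=r_i(g\Z)$, and~\eqref{eq:lip} gives $x_{j+1}-x_j\le\lambda$. An automorphism $\alpha$ of $\Gamma_i[B_i]$ extends to the endomorphism $\alpha\circ r_i$, so both $\alpha$ and $\alpha^{-1}$ are $\lambda$-Lipschitz.

Put $m=\lfloor n/2\rfloor$ and choose $\alpha$ with $\alpha(x_m)=x_0$. Each of the sequences
\[\alpha(x_m),\alpha(x_{m-1}),\dots,\alpha(x_0)\qquad\text{and}\qquad\alpha(x_m),\alpha(x_{m+1}),\dots,\alpha(x_n)\]
starts at $x_0$, has at least $m+1$ distinct terms $\ge x_0$, and moves in steps of at most $\lambda^2$. So there are $u\le x_m\le v$ in $B_i$ with $\alpha(u),\alpha(v)\in[x_0+m,x_0+m+\lambda^2]$. It follows that $v-u\le\lambda^3$, and
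\[m\le\alpha(u)-\alpha(x_m)\le\lambda(x_m-u)\le\lambda^4.\]
Thus every $\Gamma_i$ has an endomorphism into the interval $[0,\lambda(2\lambda^4+1)]$. By compactness, so does $\Gamma$.
\end{proof}

\subsection{Order}
\begin{lemma}\label{lem:order}
Let $\Gamma$ be a finite-signature reduct of $(\Z;<)$. If $\Gamma\approx\Delta$ for a reduct $\Delta$ of $(\Q;<)$, then $\Gamma\approx\Gamma^\infty$.
\end{lemma}
\begin{proof}
Let $q$ bound the constants of $\Gamma$. A pp-sentence holds in $\Gamma^\infty$ exactly if it has a $q$-spread solution in $\Gamma$. Let $\Phi$ be a pp-sentence with $n$ variables that holds in $\Gamma$, and hence in $\Delta$. For every $N$ there is a homomorphism $h\colon\Delta[\{1,\dots,N\}]\to\Gamma$. If $N$ is large, there is an $n$-element set on which $h$ is constant or takes values more than $q$ apart. Since the relations of $\Delta$ depend only on order types, $\Phi$ has a solution inside this set. Its image under $h$ is $q$-spread.
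\end{proof}

\subsection{Successor}
\begin{lemma}\label{lem:succ}
Let $\Gamma\approx\Delta$ be reducts of $(\Z;<)$, and let the pp-formula $\sigma(x,y)$ define $\suc$ in $\Delta$. Then there is $k\ne0$ such that $\sigma$ defines $y=x+k$ in $\Gamma$, and $R^\Delta=\{t:kt\in R^\Gamma\}$ for every symbol $R$.
\end{lemma}
\begin{proof}
Let $\sigma$ define $\Diff S$ in $\Gamma$. The same finite digraphs map homomorphically to $(\Z;\Diff S)$ and to $(\Z;\suc)$. In particular $S\ne\emptyset$ and $0\notin S$. For $a,b\in S$, take a homomorphism $h$ from a long interval around $0$ in the first digraph to the second. Then $h(ab)-h(0)$ equals both $b$ and $a$. Hence $S=\{k\}$ for some $k\neq0$.

For a tuple $t$, consider the sentence $\exists z,\bar x\,\big(R(\bar x)\wedge\bigwedge_j x_j=z+t_j\big)$, with the equations expressed by chains of $\sigma$. In $\Delta$ it says $t\in R^\Delta$, and in $\Gamma$ it says $kt\in R^\Gamma$.
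\end{proof}

\section{Tractable Classes}\label{sect:algs}
With binary constants, solutions may have exponential diameter, so we cannot pass to a substructure of polynomial size as in~\cite{BMM}. The algorithms below work directly with the formulas. Throughout, $n$ is the number of variables of the instance, and we reject at once if some constraint is unsatisfiable.

\subsection{The Horn case}
The following adapts the propagation algorithm of~\cite{BMM} to inputs that do not come with Horn definitions.

\begin{proposition}\label{prop:horn}
Satisfiability of a conjunction of Horn relations given in DNF can be decided in polynomial time.
\end{proposition}
\begin{proof}
We maintain a satisfiable set $E$ of equations $u=v+c$ that follow from the instance, initially empty. Given a constraint, conjoin each of its disjuncts with $E$. If none of the resulting conjunctions is satisfiable, reject. Otherwise, $u=v+c$ follows from the constraint and $E$ exactly if $c^Z_{uv}=c=-c^Z_{vu}$ for all resulting zones $Z$. If such an equation does not follow from $E$ alone, add it to $E$. Accept when no constraint leads to a rejection or an addition.

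Each addition merges two classes of variables linked by $E$, so there are fewer than $n$ additions. Each multiplies the largest constant by at most $n$. Hence the running time is polynomial.

Suppose that we accept, and fix Horn definitions of the constraints. Satisfy $E$ with the classes placed so far apart that an equation occurring in these definitions is true only if it follows from $E$. Consider a clause whose negated equations are all false. Then $E$ implies these equations. As the constraint is consistent with $E$, the clause has a positive literal, and this literal follows from the constraint and $E$. So it follows from $E$, and the clause is satisfied.
\end{proof}

\subsection{Modular minimum and modular maximum}
By reflection it suffices to treat the maximum. The first lemma is an instance of the familiar description of max-closed sets by monotone inequalities; compare~\cite{JC,BM}.

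\begin{lemma}\label{lem:max}
Let $R$ be a finite union of zones that is preserved by $\max$. Then $R$ is defined by $\bigwedge_i\Phi_i$, where
\[\Phi_i(x):=\bigvee_Z\bigwedge_j x_i\le x_j+c^Z_{ij}\]
and $Z$ ranges over the zones. Moreover, $\Phi_i(x)$ is equivalent to $\exists y\,(R(y)\wedge y\le x\wedge y_i=x_i)$.
\end{lemma}
\begin{proof}
By the triangle inequality for the $c^Z_{ij}$, the tuple with entries $y_i=\min_j(x_j+c^Z_{ij})$ lies in $Z$. It is the greatest tuple of $Z$ below $x$. This proves the second statement. If all $\Phi_i(x)$ hold, then $x$ is the maximum of the witnesses $y$, so $x\in R$. The converse is clear.
\end{proof}

A \emph{block} of a non-empty relation $R$ is a maximal set of coordinates whose pairwise differences are bounded on $R$.

\begin{lemma}\label{lem:modular}
Let $R\ne\emptyset$ be definable in $(\Z;<)$ and preserved by $\max_d$, where $d\ge2$. Then $R$ is the product of its projections onto its blocks, and within a block all differences are constant modulo $d$. Consequently, a relation preserved by $\max_d$ for infinitely many $d$ is Horn.
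\end{lemma}
\begin{proof}
All congruences are modulo $d$. Put coordinates $i$ and $j$ in the same \emph{class} if $x_i-x_j$ is constant modulo $d$ on $R$. The set of values of such a difference contains no ray, so it is finite. It therefore suffices to prove that $R$ is the product of its projections onto the classes; the classes are then the blocks.

Fix a class $I$ and $t\in R$, and let $\mathbf 1_J$ denote the indicator vector of a set $J$ of coordinates. For $j\notin I$ there is, after a translation, some $s\in R$ with $s_j\equiv t_j$ and $s_i\not\equiv t_i$ for all $i\in I$. We may also translate $s$ by a large multiple of $d$. Passing from $t$ to $\max_d(t,s)$ then keeps all residues and all entries in $I$, lowers no entry, and makes entry $j$ as large as we wish.

Doing this for every $j\notin I$ gives $u\in R$ with $u\equiv t$ that agrees with $t$ on $I$, and whose other entries exceed those in $I$ by more than every constant in the formula for $R$. Hence $u':=u+\mathbf 1_{I^c}\in R$. This has two consequences.
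\begin{itemize}
\item[(i)] The set of residue vectors of $R$ is closed under adding $\mathbf 1_{I^c}$. By translation invariance, it is closed under adding every multiple of $\mathbf 1_I$.
\item[(ii)] For all $N\ge0$ we have $t-Nd\,\mathbf 1_{I^c}=\max_d(t-Nd,u')\in R$.
\end{itemize}
Now let $x$ lie in the product of the projections. By (i) and a translation, there is $w\in R$ with $w\equiv x$ and $w\le x$. By (ii), for every class $I$ there is $u^I\in R$ with $u^I\le x$ that agrees with $x$ on $I$. Replacing $w$ by $\max_d(w,u^I)$ for each class in turn produces $x$. So $x\in R$.

If this applies to infinitely many $d$, then the differences within blocks are constant, and $R$ is defined by a conjunction of equations.
\end{proof}

\begin{proposition}\label{prop:max}
Fix $d\ge1$. Satisfiability of a conjunction of relations given in DNF and preserved by $\max_d$ reduces in polynomial time to \MA. The reduction is also polynomial for unary constants.
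\end{proposition}
\begin{proof}
Let $d=1$. By Lemma~\ref{lem:max}, we may replace each constraint by its formulas $\Phi_i$. For each $\Phi_i$ and each zone $Z$, introduce a variable $v_Z$ with the constraints $v_Z\le x_j+c^Z_{ij}$ for all finite $c^Z_{ij}$. Then require $x_i\le\max_Z v_Z$, which is a chain of binary maxima.

Let $d\ge2$. The blocks of a constraint and the projections onto them can be read off from the numbers $c^Z_{ij}$. By Lemma~\ref{lem:modular} we may replace each constraint by these projections, which are again preserved by $\max_d$. Each of them prescribes the differences of its variables modulo $d$, and we read these off from any one of its tuples.

Reject if the resulting congruences are inconsistent, and otherwise choose a solution $\rho$ with values in $\{0,\dots,d-1\}$. Any solution of the instance can be translated, separately on each connected component, so that it is congruent to $\rho$. We therefore substitute $x_v=dy_v+\rho_v$. An atom $x_u\le x_v+c$ becomes $y_u\le y_v+\lfloor(c+\rho_v-\rho_u)/d\rfloor$. The new constraints are preserved by $\max$, so the first case applies.

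In both cases the constants grow by at most a polynomial factor.
\end{proof}

\subsection{Uniform relations}\label{sect:uniform}
Let $R\neq\emptyset$ be preserved by $\max$, and fix a DNF for it. We can write the formula $\Phi_i$ of Lemma~\ref{lem:max} as
\[\bigvee_{a\in A_i}\ \bigwedge_{j\ne i}x_j-x_i\ge a_j,\]
where $A_i$ is a finite set of vectors over $\Z\cup\{-\infty\}$. After deleting the non-minimal vectors, $A_i$ is an antichain. Call $R$ \emph{uniform} if, for every $i$, all vectors of $A_i$ are finite in the same coordinates.

\begin{proposition}\label{prop:uniform}
If $\Gamma$ consists of finitely many uniform relations and all relations $x\le y+c$, then $\Csp(\Gamma)$ is in P.
\end{proposition}
\begin{proof}
Let $K\geq 1$ bound the absolute values of the finite entries in all the sets $A_i$. Replace the uniform constraints by their formulas $\Phi_i$. By uniformity, $\Phi_i$ implies $x_j-x_i\ge-K$ for each $j$ in which its vectors are finite. Solve these inequalities together with the difference constraints of the instance. Reject if there is no solution, and otherwise let $\pi$ be one. For every atom $x_v-x_u\ge a$ of the instance we then have $\pi_v-\pi_u\ge a-2K$.

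Suppose that $x$ solves the instance, and put $y=x-\pi$. Shrink to $2K$ every larger gap between consecutive values of $y$, and translate the minimum to $0$. The resulting vector $y'\in[0,2Kn]^n$ satisfies
\[y'_v-y'_u\ge\min(y_v-y_u,\,2K).\]
So every atom that is true at $x$ is true at $\pi+y'$. Hence there is a solution between $\pi$ and $\pi+2Kn$.

To find it, start with $x=\pi+2Kn$. While some formula $\Phi_i$ or some constraint $x_i\le x_j+c$ is violated, decrease the variable in position $i$ by one. All these formulas are monotone in their other arguments, so every solution below $x$ stays below $x$. Reject if some entry falls below that of $\pi$. This takes at most $2Kn^2+1$ steps.
\end{proof}

\section{The Classification}\label{sect:classification}
\subsection{The non-uniform case}
\begin{lemma}\label{lem:nonuniform}
If $R\ne\emptyset$ is preserved by $\max$ and is not uniform, then $x\le\max(y,z)$ is pp-definable in $(\Z;R,\suc,\le)$.
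\end{lemma}
\begin{proof}
There are $i$, $b$, and $a,a'\in A_i$ such that $a_b$ is finite and $a'_b=-\infty$. For an integer vector $p$ indexed by the coordinates other than $i$ and $b$, put
\[\theta(p)=\min\{e_b:e\in A_i\text{ and }e_j\le p_j\text{ for all }j\ne i,b\}\in\Z\cup\{\pm\infty\}.\]
If $x_i=v$ and $x_j=v+p_j$ for $j\neq i,b$, then $\Phi_i(x)$ says $x_b\ge v+\theta(p)$. The function $\theta$ is non-increasing.

Take $p_j=a_j$, with $-\infty$ replaced by an integer below all finite entries in $A_i$. Since $A_i$ is an antichain, $\theta(p)=a_b$. For large $p$ we have $\theta(p)=-\infty$, because of $a'$. Raising $p$ one unit at a time, we thus find $p$ and a coordinate $l$ with $\theta(p)\in\Z$ and $\theta(p+\mathbf 1_{\{l\}})=-\infty$.

Let $G(v,w,z)$ state that $v\le w\le v+1$ and that $\Phi_i$ holds for
\[x_i=v,\qquad x_b=z+\theta(p),\qquad x_l=w+p_l,\qquad x_j=v+p_j\ \text{ for the other }j.\]
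By Lemma~\ref{lem:max}, $G$ is pp-definable. It is equivalent to $w=v+1\vee(w=v\wedge z\ge v)$. Consequently
\[\exists w\,\big(G(v,w,z)\wedge G(w,v+1,z'+1)\big)\]
is equivalent to $z\ge v\vee z'\ge v$, with $w=v$ giving the first disjunct and $w=v+1$ the second.
\end{proof}

\subsection{Concluding the classification}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that no finite part of $\Gamma$ has an NP-complete CSP. Exhaust $\Gamma$ by finite parts $\Gamma_1,\Gamma_2,\dots$, each containing the previous one. After passing to a subsequence, the same case of Theorem~\ref{thm:BMM} applies to all of them. Every pp-sentence belongs to the signature of some $\Gamma_i$. So in case (a), Lemma~\ref{lem:finite} gives item~1, and in case (b), Lemma~\ref{lem:order} gives item~2.

In case (c), Lemma~\ref{lem:succ} yields $k_i\ge1$ such that $\Gamma_i\approx\Gamma_i/k_i$, where $\Gamma_i/k_i$ is the structure $\Delta$ from case (c) or its mirror image. Thus $\Gamma_i/k_i$ is Horn or preserved by a modular max or min. The lemma also shows that $y=x+k_1$ has a pp-definition in $\Gamma_1$. This formula is satisfiable in $\Gamma_i$, hence in $\Gamma_i[k_i\Z]$, so $k_i$ divides $k_1$. We may therefore assume that all $k_i$ equal the same $k$. Then $\Gamma\approx\Gamma/k$.

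If $\Gamma/k$ is Horn, item~3 follows from Proposition~\ref{prop:horn}. Otherwise it has a relation $R$ that is not Horn. Every $\Gamma_i/k$ containing $R$ is preserved by a modular max or min. By Lemma~\ref{lem:modular} and its mirror image, only finitely many of these operations preserve $R$. So one of them preserves infinitely many $\Gamma_i/k$, and hence $\Gamma/k$. Item~4 follows from Proposition~\ref{prop:max}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
With bounded arity, $\Gamma[B]$ and $\Gamma^\infty$ have only finitely many distinct relations. We can tell in polynomial time which of them a formula defines, by evaluating it on all tuples over $B$, or on one spread tuple of each order type. So Theorem~\ref{thm:classical} settles items 1 and~2 of Theorem~\ref{thm:main}, and the first two claims follow. For the last claim, recall that \MA{} is itself a CSP of this kind and lies in $\mathrm{NP}\cap\mathrm{coNP}$.
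\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Item~1 is the last statement of Theorem~\ref{thm:BMM}, applied to a finite part. For the other items we may assume by reflection that $\Gamma$ is preserved by $\max$. Then $\Csp(\Gamma)$ reduces to \MA{} by Proposition~\ref{prop:max}. If $\Gamma$ pp-defines $x\le\max(y,z)$, the converse reduction replaces $x\le\max(y,z)+c$ with $x\le x'+c\wedge x'\le\max(y,z)$. If it does not, its non-empty relations are uniform by Lemma~\ref{lem:nonuniform}, and Proposition~\ref{prop:uniform} applies.
\end{proof}

\section{Addition}\label{sect:addition}
It is easy to encode a problem $L\in\mathrm{NP}$ by linear constraints. The difficulty is that an arbitrary instance may connect the pieces of the encoding in unintended ways, which normally makes the CSP NP-hard. We arrange that the value of each variable reveals its role in the encoding. An unintended connection then causes a contradiction that can be found in polynomial time.

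\subsection{Gates}
\begin{definition}
A \emph{gate system} has four sorts $0,1,2,3$ and finitely many \emph{gates}. A gate has sorted inputs $\bar x$, sorted outputs $\bar y$, and a \emph{condition}
\[\gamma(\bar x)\wedge\big(\bar y=f_1(\bar x)\vee\dots\vee\bar y=f_l(\bar x)\big).\]
Here the \emph{guard} $\gamma$ is a conjunction of linear equations, the $f_j$ are affine maps, and all coefficients are integers.

A \emph{network} is a finite set of applications of gates to variables of the appropriate sorts. Its \emph{active} variables and applications are generated by two rules: an application is active if all its inputs are, and the outputs of an active application are active. The network is \emph{satisfiable} if some assignment of integers to the active variables satisfies the conditions of all active applications.
\end{definition}

Networks may contain cycles, and a variable may be the output of several applications. Gates without inputs or without outputs are allowed.

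\begin{lemma}\label{lem:gates}
For every gate system there are finitely many Boolean combinations of linear equations which define, over each of $\Z$, $\Q$, and $\R$, structures with the same CSP. This CSP is polynomial-time many-one equivalent to the satisfiability of networks.
\end{lemma}
\begin{proof}
Put $r_s=4^s$ for each sort $s$, and $M=1000$. If $r,r'\in\{\pm1,\pm4,\pm16,\pm64\}$, then
\begin{equation}\label{eq:tags}
r-r'\equiv2r_s\pmod M\quad\Longrightarrow\quad r=r_s\text{ and }r'=-r_s.
\end{equation}
Indeed, the congruence must be an equality. A difference of two powers of $4$ is divisible by $3$, and a sum of two distinct powers of $4$ is not a power of $2$.

For each gate we define a relation with two arguments $v^+,v^-$ for every input or output $v$. It holds if
\begin{itemize}
\item one of the input arguments is $0$, or
\item for every $v$, of sort $s$ say, we have $v^+-v^-=2r_s$, and the condition of the gate holds when each $v$ is replaced by $(v^+-r_s)/M$.
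\end{itemize}
We clear denominators in these equations.

Take an instance of the CSP, with equality constraints removed by identifying variables. Define active variables and constraints as for networks. A variable that occurs as an output argument $v^\pm$ of sort $s$ in an active constraint receives the \emph{tag} $\pm r_s$.

We claim that in every solution, over any of the three domains, the active constraints satisfy the second alternative, and each active variable is an integer congruent to each of its tags modulo $M$. We use induction on the order of activation. The input arguments of an active constraint are integers congruent to tags, hence non-zero, so the second alternative holds. By~\eqref{eq:tags}, an input pair of sort $s$ has residues $r_s$ and $-r_s$. So $(v^+-r_s)/M$ is an integer for all inputs, and therefore for all outputs. This proves the claim.

We may thus reject if a variable has two different tags, or if an input argument $v^\pm$ of sort $s$ in an active constraint does not have the tag $\pm r_s$. Otherwise we build a network. For an active variable $V$ with tag $\pm r_s$, introduce a variable of sort $s$ that stands for $(V\mp r_s)/M$. Identify two such variables whenever they come from a pair $v^+,v^-$ of an active constraint, and turn each active constraint into an application of its gate. All these applications are active.

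By the claim, a solution of the instance yields a solution of the network. Conversely, a solution of the network determines integer values for the active variables of the instance. Setting the other variables to $0$ satisfies the inactive constraints. This reduction does not depend on the domain.

For the reduction in the other direction, replace each variable of a network by a pair of variables. The procedure above turns the resulting instance back into the active part of the network.
\end{proof}

\subsection{Types and centres}
Let $C$ be the set of natural numbers whose digits in base $32$ are all $0$ or $1$. We use two classical properties of such sets, both due to the absence of carries (compare~\cite{ET,dB}):
\begin{itemize}
\item if $h+h'=2h''$ with $h,h',h''\in C$, then $h=h'=h''$;
\item the map $(x_1,\dots,x_5)\mapsto x_1+2x_2+4x_3+8x_4+16x_5$ is injective on $C^5$.
\end{itemize}

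Fix $L\in\mathrm{NP}$. From a binary word $w$ we can compute in polynomial time numbers $a_1,\dots,a_m,t\in C$, with $m\ge1$, such that
\[w\in L\iff t\text{ is the sum of some of }a_1,\dots,a_m.\]
To do so, reduce $L$ to Exact Cover~\cite{Karp} with $m$ sets, and represent a subset $S$ of the ground set $\{0,\dots,\ell-1\}$ by $\sum_{j\in S}32^{jm}$. The number $t$ represents the whole ground set. We suppress the dependence of $m$, $a_i$, and $t$ on $w$.

A \emph{type} is a pair $\tau=(w,i)$ with $0\le i\le m$. Put $A_\tau=t+a_1+\dots+a_m$, and let $n_\tau$ be the least $n\ge2|w|+m+3$ with $A_\tau<32^{n-1}$. Consider the string of length $n_\tau$ that consists of a $1$, the word $w$ with every letter doubled, the letters $01$, then $i$ ones, and finally zeros. Let $h_\tau\in C$ be the number with this expansion in base $32$. The \emph{centre} of $\tau$ is
\[u_\tau=32^{n_\tau}h_\tau\in C.\]
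It has $2n_\tau$ digits, and $\tau$ and $u_\tau$ can be computed from each other in polynomial time.

\begin{lemma}\label{lem:centres}
If $|u_\tau+u_{\tau'}-2u_{\tau''}|\le2\max(A_\tau,A_{\tau'},A_{\tau''})$, then $\tau=\tau'=\tau''$.
\end{lemma}
\begin{proof}
Let $n=\max(n_\tau,n_{\tau'},n_{\tau''})$. Divide the three centres by $32^n$. The quotients $h,h',h''$ lie in $C$, and the remainders are less than $32^n/31$. Hence
\[|h+h'-2h''|<\tfrac2{32}+\tfrac2{31}<1,\]
so $h=h'=h''$. One of these quotients has $n$ digits, so all three centres have $2n$ digits. Their remainders are then zero, and the centres coincide.
\end{proof}

\subsection{Computing the centres}
Consider non-deterministic machines with states $0,\dots,Q-1$ and five registers with values in $C$. An instruction leads from a state $q$ to a state $q'$ and acts on one register. It either replaces $x$ by $32x+b$, or replaces $32x+b$ by $x$, where $b\in\{0,1\}$ is fixed, or tests that $x=0$. The registers are thus stacks, and two of them can simulate the tape of a Turing machine with polynomial overhead.

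We fix such a machine with three special states. Started in state $0$ with all registers zero, it guesses $w$, $i$, and one of the special states. It then uses registers $4$ and $5$ to compute values for the first three registers, clears registers $4$ and $5$, and stops. We program it so that the reachable configurations with a special state are exactly
\begin{equation}\label{eq:final}
\begin{gathered}
(\mathsf{start};u_{(w,0)},0,0,0,0),\qquad(\mathsf{end};u_{(w,m)},t,0,0,0),\\
(\mathsf{step};u_{(w,i-1)},u_{(w,i)},a_i,0,0)\quad(1\le i\le m),
\end{gathered}
\end{equation}
where $w$ ranges over all words. A run leading to any one of them can be computed in time polynomial in $|w|$. The affine expression
\[\langle q;x_1,\dots,x_5\rangle=q+Q(x_1+2x_2+4x_3+8x_4+16x_5)\]
encodes configurations injectively.

\subsection{The gate system}
We name the four sorts \emph{digit}, \emph{configuration}, \emph{plus}, and \emph{minus}. Below, $z$ has sort configuration, $p$ and $p'$ have sort plus, $\tilde p$ and $\tilde p'$ have sort minus, and all other inputs have sort digit.

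\begin{itemize}
\item[(G1)] A gate without inputs that outputs $0$, and for each $b\in\{0,1\}$ a gate with input $x$ that outputs $32x+b$. These outputs have sort digit.

\item[(G2)] A gate without inputs that outputs $\langle0;0,\dots,0\rangle$, and for each instruction a gate with inputs $z,x_1,\dots,x_5$. These outputs have sort configuration. Suppose that the instruction leads from $q$ to $q'$ and acts on register $j$. Let $\bar x^*$ be $\bar x$ with $x_j$ replaced by $32x_j+b$. The gate is as follows.
\[\begin{array}{l|l|l}
\text{instruction}&\text{guard}&\text{output}\\\hline
x\mapsto32x+b&z=\langle q;\bar x\rangle&\langle q';\bar x^*\rangle\\
32x+b\mapsto x&z=\langle q;\bar x^*\rangle&\langle q';\bar x\rangle\\
x=0&z=\langle q;\bar x\rangle\wedge x_j=0&\langle q';\bar x\rangle
\end{array}\]

\item[(G3)] A gate with inputs $z,u$, guard $z=\langle\mathsf{start};u,0,0,0,0\rangle$, and outputs $p=u$ and $\tilde p=u$.

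\item[(G4)] A gate with inputs $z,u,u',a,p,\tilde p$ and guard
\[z=\langle\mathsf{step};u,u',a,0,0\rangle\ \wedge\ p+\tilde p=2u.\]
Its outputs satisfy, for one $\varepsilon\in\{0,1\}$,
\[p'=p-u+u'+\varepsilon a\qquad\text{and}\qquad\tilde p'=\tilde p-u+u'-\varepsilon a.\]

\item[(G5)] A gate with inputs $z,u,t,p$, guard $z=\langle\mathsf{end};u,t,0,0,0\rangle\wedge p=u+t$, and no outputs.
\end{itemize}
Only (G4) involves a choice. A plus variable stores a partial sum as an offset from a centre, and a minus variable stores the opposite offset. The equation $p+\tilde p=2u$ certifies that $p$ and $\tilde p$ belong to the centre $u$, without any use of an order.

\begin{proposition}\label{prop:network}
There is a polynomial-time algorithm which, given a network, either correctly rejects it or outputs a list of words that all lie in $L$ if and only if the network is satisfiable.
\end{proposition}
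\begin{proof}
We process the active applications in the order of their activation and attach \emph{labels} to their outputs. The following invariants are maintained.
\begin{itemize}
\item[(I1)] A digit variable is labelled with an element of $C$, and a configuration variable with the code of a reachable configuration. In every solution, the variable takes its label as value.
\item[(I2)] A plus or minus variable is labelled with a type $\tau=(w,i)$. In every solution its value is $u_\tau+s$ or $u_\tau-s$, respectively, where $s$ is the sum of some of $a_1,\dots,a_i$.
\end{itemize}

To process an application, first evaluate on the labels those equations of the guard that involve only digit and configuration variables. Reject if one of them fails. For (G1) and (G2), label the output with its value. Since configurations are encoded injectively, this preserves (I1).

For (G3)--(G5), injectivity shows that the digit inputs are the entries of the corresponding configuration in~\eqref{eq:final}. From them we compute $w$ and, for (G4), $i$. Then we proceed as follows.
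\begin{itemize}
\item For (G3), label the outputs with $(w,0)$.
\item For (G4), reject unless $p$ and $\tilde p$ both have the label $(w,i-1)$. Label the outputs with $(w,i)$.
\item For (G5), reject unless $p$ has the label $(w,m)$. Add $w$ to the list.
\end{itemize}
This preserves (I2). Finally, reject whenever an output already carries a different label.

\emph{Rejections are correct.} For digit and configuration variables this follows from (I1). In (G4), let $p$ and $\tilde p$ have the labels $\tau$ and $\tau'$, and let $\tau''=(w,i-1)$. In a solution we have
\[(u_\tau+s)+(u_{\tau'}-s')=2u_{\tau''}\qquad\text{with }0\le s\le A_\tau,\quad0\le s'\le A_{\tau'},\]
so $\tau=\tau'=\tau''$ by Lemma~\ref{lem:centres}. In (G5), and when a plus or minus variable receives two labels, a solution gives an equation $u_\tau\pm s=u_{\tau''}\pm s''$ with $0\le s\le A_\tau$ and $0\le s''\le A_{\tau''}$. Doubling it and applying Lemma~\ref{lem:centres} with $\tau'=\tau$ gives $\tau=\tau''$.

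\emph{The list is correct.} Suppose that we do not reject. If the network has a solution and $w$ is on the list, then (I2) and the guard of (G5) express $t$ as the sum of some of $a_1,\dots,a_m$. So $w\in L$.

Conversely, suppose that all listed words lie in $L$. For each word $w$ occurring in a label, fix one vector $\varepsilon^w\in\{0,1\}^m$, such that $\sum_j\varepsilon^w_ja_j=t$ if $w\in L$. Give digit and configuration variables their labels as values. Give a plus or minus variable with label $(w,i)$ the value
\[u_{(w,i)}\pm\sum_{j\le i}\varepsilon^w_ja_j,\]
with the sign indicated by its sort. By the checks that we performed, this satisfies every active application.

\emph{The running time is polynomial.} Each application of (G1) or (G2) increases the maximal length of an integer label by at most a constant, and every type is decoded from such a label.
\end{proof}

\subsection{Concluding the proof}
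\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Let $\Gamma$ be the structure that Lemma~\ref{lem:gates} provides for the gates (G1)--(G5). Item~2 follows from Proposition~\ref{prop:network}.

For item~1, given $w$, compute runs that lead to the $m+2$ configurations~\eqref{eq:final} for $w$. Use (G1) to produce all register contents in these runs, and (G2) to produce all their configurations. Then connect one application of (G3), $m$ applications of (G4), and one application of (G5) in a chain. This takes polynomial time. On the resulting network, the algorithm of Proposition~\ref{prop:network} does not reject and lists only $w$. So the network is satisfiable if and only if $w\in L$, and Lemma~\ref{lem:gates} turns it into an instance of $\Csp(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ladner}]
The relations of Theorem~\ref{thm:rich} are definable in each of the four structures, and item~2 of that theorem places the CSP in NP. By Ladner's theorem~\cite{Ladner}, some $L\in\mathrm{NP}\setminus\mathrm P$ is not NP-hard even under polynomial-time Turing reductions. Applying Theorem~\ref{thm:rich} to $L$ gives the first claim.

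For a Turing machine $T$, let $L_T$ be the set of satisfiable propositional formulas $\varphi$ such that $T$ halts on the empty input within $|\varphi|$ steps. This set is NP-complete if $T$ halts, and empty otherwise. Our construction computes the formulas for $\Gamma$ from $T$, and $\Csp(\Gamma)$ is in P exactly if $T$ does not halt.
\end{proof}

\section{Open Problems and Future Work}\label{sect:discussion}
We have extended the classification of discrete temporal CSPs to infinite signatures, and shown that there is no dichotomy for Presburger arithmetic unless $\mathrm P=\mathrm{NP}$. In particular, the hypothesis in~\cite{BMMM} that the language contains addition cannot be dropped. Three questions remain.
\begin{itemize}
\item Is \MA{} in P? By Corollary~\ref{cor:main}, a positive answer would give a full dichotomy for bounded arity and binary constants.
\item Can the bound on the arity be removed from Corollary~\ref{cor:main}? It is needed only in items 1 and~2 of Theorem~\ref{thm:main}, where a DNF may describe exponentially many tuples or order types.
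\item Is there a dichotomy for the reducts of $(\Z;\suc,0)$, or for those of $(\Z;+)$? We do not settle these two cases from~\cite{BMM}. Our construction needs both addition and a fixed unit, so that a single value can determine its type.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BNR} M. Bezem, R. Nieuwenhuis, and E. Rodr\'iguez-Carbonell. The max-atom problem and its relevance. In \emph{LPAR}, 47--61, 2008.
\bibitem{HDR} M. Bodirsky. \emph{Complexity Classification in Infinite-Domain Constraint Satisfaction}. Habilitation thesis, arXiv:1201.0856, 2012.
\bibitem{BBHS} M. Bodirsky, D. Bradley-Williams, E. Hrushovski, and C. Spiess. A non-dichotomy for CSPs of stable $\omega$-categorical structures. arXiv:2610.19940, 2026.
\bibitem{BDMMP} M. Bodirsky, V. Dalmau, B. Martin, A. Mottet, and M. Pinsker. Distance constraint satisfaction problems. \emph{Inf. Comput.} 247:87--105, 2016.
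\bibitem{BG} M. Bodirsky and M. Grohe. Non-dichotomies in constraint satisfaction complexity. In \emph{ICALP}, 184--196, 2008.
\bibitem{BK} M. Bodirsky and J. K\'ara. The complexity of temporal constraint satisfaction problems. \emph{J. ACM} 57(2), 2010.
\bibitem{BM} M. Bodirsky and M. Mamino. Tropically convex constraint satisfaction. \emph{Theory Comput. Syst.} 62, 2018.
\bibitem{BMMM} M. Bodirsky, B. Martin, M. Mamino, and A. Mottet. The complexity of disjunctive linear Diophantine constraints. In \emph{MFCS}, 2018. arXiv:1807.00985.
\bibitem{BMM} M. Bodirsky, B. Martin, and A. Mottet. Discrete temporal constraint satisfaction problems. \emph{J. ACM} 65(2), 2018. arXiv:1503.08572.
\bibitem{dB} N. G. de Bruijn. Some direct decompositions of the set of integers. \emph{Math. Comp.} 18, 1964.
\bibitem{Bul} A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, 2017.
\bibitem{ET} P. Erd\H{o}s and P. Tur\'an. On some sequences of integers. \emph{J. London Math. Soc.} 11, 1936.
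\bibitem{JC} P. Jeavons and M. Cooper. Tractable constraints on ordered domains. \emph{Artif. Intell.} 79, 1995.
\bibitem{JL} P. Jonsson and T. L\"o\"ow. Computational complexity of linear constraints over the integers. \emph{Artif. Intell.} 195, 2013.
\bibitem{JT} P. Jonsson and J. Thapper. Constraint satisfaction and semilinear expansions of addition over the rationals and the reals. \emph{J. Comput. Syst. Sci.} 82, 2016.
\bibitem{Karp} R. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem{Ladner} R. Ladner. On the structure of polynomial time reducibility. \emph{J. ACM} 22(1), 1975.
\bibitem{MSS} R. M\"ohring, M. Skutella, and F. Stork. Scheduling with AND/OR precedence constraints. \emph{SIAM J. Comput.} 33(2), 2004.
\bibitem{OAI} OpenAI. Deterministic quasipolynomial-time mean-payoff games. Preprint, github.com/openai/math, 2026.
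\bibitem{Pieper} L. Pieper. Discrete temporal CSPs et al. arXiv:2610.21967, 2026.
\bibitem{SF} A. Soleymani and G. Farina. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122, 2026.
\bibitem{Zhuk} D. Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67(5), 2020.
\end{thebibliography}
\end{document}
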